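# The Schulze Method Below the Size of the Majority Graph

Claude

*Autonomous unpublished manuscript*

## Abstract

The known algorithms for the Schulze voting method first build the weighted majority graph, which has $m^2$ entries for $m$ candidates. An election with $n$ voters has only $nm$ entries. Sornat, Vassilevska Williams and Xu [EC 2021] asked whether a winner can be found faster by avoiding the graph. We answer this question for elections with few voters.

We compute all Schulze winners and a Schulze ranking in time $m^{1+o(1)}$ when $n=o(\log m)$, and in time $m^{2-\Omega(1/c^3)}$ when $n\le c\log m$, for every constant $c$. We also prove that the problem is subquadratically *equivalent* to Orthogonal Vectors when $n=O(\log m)$, and to Hamming Closest Pair when factors polynomial in $n$ are ignored. So, under the Orthogonal Vectors conjecture, subquadratic time is possible exactly when $n=O(\log m)$.

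The main tool applies to any implicitly given directed graph. If one can decide in subquadratic time whether some edge joins two given vertex sets, then one can run depth-first search in subquadratic time. Finally, under the Hitting Set conjecture, the logarithmic threshold cannot be passed by any rule that satisfies Condorcet consistency and positive involvement, or by any rule that refines Split Cycle.

We do not improve the running time for $n=\Theta(m)$.

## 1 Introduction

The Schulze method [Sch11] compares two candidates through chains of pairwise victories. The *margin* of $u$ over $v$ is the number of voters who prefer $u$ minus the number who prefer $v$. A chain is as strong as its smallest margin. A candidate wins if its strongest chain to each opponent is at least as strong as that opponent's strongest chain back.

The margins form the weighted majority graph. Given this graph, Sornat, Vassilevska Williams and Xu [SVX21] find all winners in expected time $O(m^2\log^4 m)$. They also study the cost of starting from the ballots. Building the graph is equivalent to the Dominance Product problem, and finding a winner is at least as hard as the Dominating Pairs problem.

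Their work leaves two questions that we take up here.

1. Can a winner be found faster than the graph can be built? Their lower bound comes from a problem with a one-bit answer, while their upper bound computes all $m^2$ margins.
2. Which other rules defined through the graph have faster algorithms?

We study these questions when voters are few, as when a handful of judges or search engines rank many items. The graph is then much larger than the input, and even an algorithm linear in the size of the graph is quadratic in the size of the election.

### 1.1 Our Contribution

**New algorithms.** Our first result computes the outcome without writing down the graph.

**Theorem 1.1.** *Given $n$ weak orders over $m$ candidates, all Schulze winners and a Schulze ranking can be computed*

*(a) deterministically in time $m^{1+o(1)}$, if $n=o(\log m)$;*

*(b) with high probability in time $m^{2-\Omega(1/c^3)}$, if $n\le c\log m$ for a constant $c\ge1$.*

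*The same bounds hold for the Split Cycle winners and the Minimax winners.*

Part (a) is proved in Section 4 with standard range-tree ideas. Part (b), proved in Section 6, has an additional obstacle. The fast algorithms for comparing points in dimension $c\log m$ by a threshold work offline, on large batches of points. A path in the majority graph may have length $\Omega(m)$, and a search discovers it one vertex at a time. The next theorem removes this obstacle for every implicit graph.

**Theorem 1.2.** *Consider a directed graph on $r$ vertices in which adjacency can be tested in time $\tau$. Suppose that, for any two sets of at most $\lceil r^{1/10}\rceil$ vertices, one can decide in time $T$ whether an edge leads from the first set to the second. Then depth-first search can be carried out, with high probability, in time $\tilde O(r^{9/5}(\tau+T))$.*

For example, detection in time $s^{2-\varepsilon}$ on sets of size $s$ gives strongly connected components in time $\tilde O(r^{2-\varepsilon/10})$, when $\tau$ is polylogarithmic. The theorem follows from Lemma 5.1.

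**Fine-grained equivalences.** Theorem 1.2 also turns the known lower bound into an equivalence. For elections, the size is $m$ and the dimension is $n$. Section 2 defines the two notions of subquadratic time.

**Theorem 1.3.** *Consider the four problems of testing a given Schulze winner, finding one winner, finding all winners, and finding a Schulze ranking.*

*(a) Each is subquadratic in moderate dimension if and only if Hamming Closest Pair is.*

*(b) Each is subquadratic in logarithmic dimension if and only if Dominating Pairs is, and if and only if Orthogonal Vectors is.*

The proof is completed in Section 7. Part (b) shows that, with logarithmically many voters, Dominating Pairs is the only obstacle to a faster Schulze algorithm.

For $n\le m^{1/4}$, the graph can be built in time $m^{2+o(1)}$. This follows from [SVX21, Proposition 3.1] with $s=n$ and the rectangular matrix multiplication bound of [Uzn26]. We obtain the following picture.

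| Number of voters | Time |
|---|---|
| $n=o(\log m)$ | $m^{1+o(1)}$, which is almost linear |
| $n=c\log m$ | $m^{2-\Omega(1/c^3)}$; one exponent below 2 works for all $c$ if and only if the Orthogonal Vectors conjecture fails |
| $\omega(\log m)\le n\le m^{1/4}$ | $m^{2+o(1)}$, which is optimal under that conjecture |

**Other voting rules.** One might hope to pass the logarithmic threshold by choosing another rule. Familiar axioms prevent this.

**Theorem 1.4.** *Consider a voting rule that is Condorcet consistent and satisfies positive involvement, or that selects only Split Cycle winners. Under the Hitting Set conjecture, finding one of its winners is not subquadratic in logarithmic dimension.*

The first class contains Minimax, and its rules need not depend only on margins. The second class contains Schulze, Ranked Pairs, River and Stable Voting. The theorem follows from Theorem 7.4.

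**What we do not prove.** For $n=\Theta(m)$, the question in [SVX21] is whether time $O(m^{2.5-\varepsilon})$ is possible. We leave it open. Our algorithms are useful only when voters are few.

### 1.2 Related Work

**Algorithms for the Schulze method.** Given the graph, Arora, Eppstein and Huynh [AEH24] find one winner in expected time $O(m^2\log m)$. Csar, Lackner and Pichler [CLP18] give parallel algorithms. For $n=m$, the Dominance Product algorithms of Matoušek and Yuster [Mat91, Yus09] build the graph in time $O(m^{2.589})$ with the bounds of [Uzn26]. We know of no earlier algorithm for the method that is subquadratic in $m$. Our description of the winners by nested strong components is the one underlying the algorithm of [SVX21], and Theorem 7.2 adapts their reduction.

**Points in logarithmic dimension.** We use the closest pair algorithm of Alman, Chan and Williams [ACW16] as a black box. Lemma 4.1 is a range-tree decomposition in the style of Bentley [Ben80]. Its use in Lemma 6.1 follows Chan's reduction from dominance to Orthogonal Vectors [Cha17]. Lemma 6.4 is a known reduction; see Chen and Williams [CW19]. Recent manuscripts claim to refute the Strong Exponential Time Hypothesis, as reported in [Ko26]. Our equivalences do not depend on that hypothesis, and a refutation of the Orthogonal Vectors conjecture would turn them into faster voting algorithms.

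**From detection to search.** Running a detection algorithm on small blocks is an idea of Vassilevska Williams and Williams [VW10]. Künnemann, Paturi and Schneider [KPS17] reduce sequential dynamic programs to static problems when the processing order is known in advance. Larsen and Williams [LW17] combine sampling with an offline algorithm to answer online matrix-vector queries. Lemma 5.1 lets the order of the search be adaptive. We have not seen it elsewhere.

**Axioms.** Immune candidates were studied by Heitzig [Hei02]. They are the Split Cycle winners of Holliday and Pacuit [HP23]. The ballot-adding argument in Lemma 7.3 goes back to Moulin [Mou88]; see also Holliday [Hol24].

## 2 Preliminaries

**Elections.** The ballot of voter $a$ is given by integer ranks $\rho_a(u)$. Smaller ranks are better, and ties are allowed. We write $w(u,v)\in\{-n,\dots,n\}$ for the margin of $u$ over $v$. Let $B(u,v)$ be the maximum, over paths from $u$ to $v$, of the smallest margin on the path.

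A candidate $u$ is a *Schulze winner* if $B(u,v)\ge B(v,u)$ for all $v\ne u$. A winner always exists [Sch11]. A *Schulze ranking* is a linear order in which $u$ precedes $v$ whenever $B(u,v)>B(v,u)$. Its first candidate is a winner.

A candidate $x$ is *immune*, or a *Split Cycle winner*, if $B(x,y)\ge w(y,x)$ whenever $w(y,x)>0$. The *worst loss* of $x$ is $\lambda(x)=\max\{0,\max_y w(y,x)\}$. The *Minimax winners* minimize $\lambda$.

For an integer $\theta$, let $G_\theta$ be the directed graph with an edge $(u,v)$ whenever $w(u,v)\ge\theta$. For $\theta\le0$ it has loops, which do no harm. For $u\neq v$, we have $B(u,v)\ge\theta$ exactly when $u$ reaches $v$ in $G_\theta$. "Component" always means strongly connected component.

**Problems on points.** For $p,q\in\mathbb Z^D$, let $\operatorname{sc}(p,q)=|\{k:p_k<q_k\}|$. Each problem below has as input two lists $P,Q$ with $N$ points in total, in dimension $D$. The first and third also take an integer $t$. Each asks whether some $p\in P$ and $q\in Q$ satisfy the stated condition.

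- *Threshold Pair:* $\operatorname{sc}(p,q)\ge t$.
- *Dominating Pairs:* $\operatorname{sc}(p,q)=D$.
- *Hamming Closest Pair*, for 0/1 points: $p$ and $q$ differ in at most $t$ coordinates.
- *Orthogonal Vectors*, for 0/1 points: $\langle p,q\rangle=0$.

In the first two problems we may assume that no two points agree in any coordinate. To arrange this, sort each coordinate with the points of $Q$ first among equal values, and replace the values by their positions. This preserves all scores.

A problem is *subquadratic in logarithmic dimension* if there is $\varepsilon>0$ such that, for every constant $c$, it has a randomized $O(N^{2-\varepsilon})$-time algorithm for $D\le c\log N$. It is *subquadratic in moderate dimension* if it has a randomized algorithm with running time $N^{2-\varepsilon}D^{O(1)}$ for some $\varepsilon>0$.

The *Orthogonal Vectors conjecture* says that Orthogonal Vectors is not subquadratic in logarithmic dimension. The *Hitting Set conjecture* [AVW16] says the same about deciding whether every $q\in Q$ is orthogonal to some $p\in P$.

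Logarithms are to base 2, and $\tilde O$ hides factors polylogarithmic in the total input size. We repeat randomized subroutines so that, with high probability, all their answers are correct.

**Margins as scores.** Give each candidate $u$ two points $p(u),q(u)\in\mathbb Z^{2n}$. Voter $a$ contributes the coordinates $(\rho_a(u),\rho_a(u))$ to $p(u)$ and $(\rho_a(u),\rho_a(u)+1)$ to $q(u)$. This voter adds 2, 1 or 0 to $\operatorname{sc}(p(u),q(v))$ according to whether the voter prefers $u$, is indifferent, or prefers $v$. Therefore

$$\operatorname{sc}(p(u),q(v))=n+w(u,v).\tag{1}$$

So detecting an edge of $G_\theta$ from one set to another is an instance of Threshold Pair. The reverse of $G_\theta$ is the graph of the same kind for the reversed ballots.

We use one external algorithm.

**Theorem 2.1** (Alman, Chan and Williams [ACW16]). *For every constant $c\ge2$, Hamming Closest Pair with $D\le c\log N$ can be solved in randomized time $N^{2-1/O(\sqrt c\,\log^{3/2}c)}$.*

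## 3 Warm-up

We first reduce the voting problems to graph search. A *search structure* for a directed graph starts with all vertices unmarked and supports two operations:

- $\mathrm{Mark}(v)$ marks $v$;
- $\mathrm{Next}(u)$ returns an unmarked out-neighbor of $u$, or reports that there is none.

A *pass* on a graph with $r$ vertices builds a fresh search structure and performs $O(r)$ adaptively chosen operations. Depth-first search takes one pass, for any order of the roots.

Kosaraju's algorithm uses one pass on a graph and one on its reverse. It lists the components in topological order. A third pass identifies the source components: start a search from each component in this order, keeping all earlier marks. A component is a source exactly when it is still unmarked at its turn.

**Algorithm 1.**

1. Start with the list whose only entry is the set of all candidates.
2. For $\theta=-n,\dots,n-1$ and each set $C$ in the current list:
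   - replace $C$ by the components of $G_{\theta+1}[C]$, in topological order;
   - declare the candidates in the non-source components of $G_{\theta+1}[C]$ to be losers.
3. Return the candidates never declared losers. Return also the final list as a ranking, ordering each of its sets arbitrarily.

**Proposition 3.1.** *Algorithm 1 returns all Schulze winners and a Schulze ranking. In each of its $2n$ rounds, it makes three passes on each set of a partition of the candidates.*

*Proof.* Let $C$ be a component of $G_\theta$. A path of $G_{\theta+1}$ between two members of $C$ is also a path of $G_\theta$, so it stays inside $C$. Since $G_{-n}$ is complete, induction shows that round $\theta$ starts with the components of $G_\theta$.

Suppose that $B(y,x)>B(x,y)$, and let $\theta=B(x,y)$. Then $x$ and $y$ lie in one component $C$ of $G_\theta$. In $G_{\theta+1}[C]$, $y$ reaches $x$ and $x$ does not reach $y$. So round $\theta$ puts $y$ before $x$ and declares $x$ a loser.

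Conversely, suppose that $x$ is declared a loser in round $\theta$. Then some $y\in C$ reaches $x$ in $G_{\theta+1}[C]$ and is not reached by $x$ there. By the first paragraph, $x$ does not reach $y$ in $G_{\theta+1}$ either. Hence $B(x,y)\le\theta<B(y,x)$. ∎

**Proposition 3.2.** *The Minimax winners and the Split Cycle winners can be found with $O(n)$ passes on the graphs $G_\theta$ and their reverses.*

*Proof.* Fix $\theta\in\{1,\dots,n\}$. We have $\lambda(x)\ge\theta$ exactly when $x$ has an in-neighbor in $G_\theta$. One pass on the reverse graph, with no marks, tests this for all $x$.

A candidate $x$ fails to be immune exactly when $w(y,x)\ge\theta>B(x,y)$ for some $y$ and some $\theta\ge1$. This says that an edge of $G_\theta$ enters $x$ from another component. To find all such $x$, process the components in reverse topological order, using a search structure for the reverse graph. Mark the whole current component, and then call $\mathrm{Next}(x)$ for each of its members. ∎

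## 4 Very Few Voters

The following decomposition replaces large coordinates by small labels. We use it with $b=2$ here and with larger $b$ in Section 6. A *piece* is a set $X\subseteq P\cup Q$ together with a labeling $\varphi:X\to\{1,\dots,b\}^D$.

**Lemma 4.1.** *Let $b\ge2$. There is a family of pieces with the following properties.*

1. *In every piece, $\operatorname{sc}(\varphi(p),\varphi(q))\le\operatorname{sc}(p,q)$ for all its points $p\in P$ and $q\in Q$.*
2. *For every $p\in P$ and $q\in Q$, some piece contains both and attains equality.*
3. *Every piece has a level $\ell$ with $0\le\ell<\log_bN$. There are at most $b^\ell\binom{\ell+D-1}{\ell}$ pieces of level $\ell$, each with at most $2N/b^\ell$ points.*

*The family can be built in time $O(D(D+\log N)\,S)$, where $S=2N\sum_{0\le\ell<\log_bN}\binom{\ell+D-1}{\ell}$ bounds its total size.*

*Proof.* We call the following procedure with $X=P\cup Q$ and $k=1$, at level 0.

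$\mathrm{Split}(X,k)$: If $|X|\le1$, stop. If $k>D$, output $X$ with its current labels. Otherwise sort $X$ by coordinate $k$ and cut it into at most $b$ consecutive slabs, each of size at most $\lceil|X|/b\rceil$. Then make two kinds of calls.

- *Advance.* Let $\varphi_k$ be the slab number, and call $\mathrm{Split}(X,k+1)$ at the same level.
- *Descend.* For each slab $X'$, call $\mathrm{Split}(X',k)$ at the next level, keeping $\varphi_1,\dots,\varphi_{k-1}$.

Property 1 holds because $\varphi_k(p)<\varphi_k(q)$ implies $p_k<q_k$.

For property 2, follow a fixed pair $p,q$. Descend when they share a slab, and advance otherwise. This ends in a piece where their labels differ in every coordinate, so every comparison is preserved.

An output at level $\ell$ is reached by $D$ advances and $\ell$ descents, and the last step is an advance. Each descent has at most $b$ choices. This gives the bound on the number of pieces. A set at level $\ell$ has at most $\lceil N/b^\ell\rceil$ points. If it has at least two, then $b^\ell<N$ and its size is at most $2N/b^\ell$.

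The same count bounds the calls with $|X|\ge2$ for each fixed $k$. Each such call takes time $O(|X|(D+\log N))$, which gives the running time. ∎

*Proof of Theorem 1.1(a).* We build a search structure for $G_\theta[C]$. Apply Lemma 4.1 with $b=2$ and $D=2n$ to the points $p(u),q(u)$ for $u\in C$. With $L=\lceil\log 2m\rceil$, the total size is $S=O\big(|C|\binom{L+D}{D}\big)$.

For each piece and each label $\beta$, form a *bucket*. It contains the candidates $v$ whose point $q(v)$ is in the piece and has label $\beta$. Give each $u$ a list of buckets: for every piece containing $p(u)$, include its nonempty buckets with $\operatorname{sc}(\varphi(p(u)),\beta)\ge n+\theta$. By (1) and properties 1 and 2, the union of these buckets is exactly the out-neighborhood of $u$. The lists have total length at most $2^DS$.

Each bucket keeps a pointer that moves past its marked members. Each $u$ keeps a pointer that moves past the exhausted buckets in its list. These pointers implement $\mathrm{Next}$ and never move backwards. So a pass takes time $2^DS\cdot(D+\log m)^{O(1)}$.

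For $D=o(\log m)$, both $2^D$ and $\binom{L+D}{D}\le(e(L+D)/D)^D$ are $m^{o(1)}$. A pass therefore takes time $|C|\cdot m^{o(1)}$. Propositions 3.1 and 3.2 finish the proof. ∎

## 5 Searching a Graph by Detecting Edges

We now build a search structure from edge detection alone. A vertex with many unmarked out-neighbors can find one by sampling. A vertex with few can afford to store them all. The difficulty is that its list cannot be computed cheaply at the moment it is needed, since detection helps only on batches.

We resolve this by working in phases. Within a phase no degree can fall by much, so we can tell in advance which vertices might need a list. We compute all those lists together. Each vertex receives a list only once.

**Lemma 5.1.** *Under the assumptions of Theorem 1.2, a pass can be performed, with high probability, in time $\tilde O(r^{9/5}(\tau+T))$.*

*Proof.* Let $s=\lceil r^{1/10}\rceil$ and $\Delta=\lceil r^{3/5}\rceil$. Write $d(u)$ for the current number of unmarked out-neighbors of $u$. A *phase* ends when $\Delta$ new vertices have been marked in it. There are $O(r^{2/5})$ phases. Initially every vertex is *unlisted*.

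**Algorithm 2** (at the start of each phase).

1. For every unlisted $u$, estimate $d(u)$ by testing $\lceil\gamma(r/\Delta)\log M\rceil$ independent uniformly random vertices. Here $M\ge r$ is the total input size and $\gamma$ is a large constant. Let $X$ be the set of vertices whose estimate is at most $3\Delta$.
2. Split $X$ into groups of size $s$, with at most one smaller group. Split the set of unmarked vertices in the same way.
3. For each group of $X$ and each group of unmarked vertices, run the detection algorithm. If it reports an edge, test all pairs in the two groups and record the edges found.
4. Each $u\in X$ now has a list of all its unmarked out-neighbors. Declare it *listed*.

If $u$ is listed, $\mathrm{Next}(u)$ moves a pointer along its list, past the marked vertices. If $u$ is unlisted, $\mathrm{Next}(u)$ tests random vertices until it finds an unmarked out-neighbor.

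*Correctness.* All samples are fresh, so the following bounds hold for adaptively chosen operations. By Chernoff bounds, with high probability step 1 always puts into $X$ every unlisted $u$ with $d(u)\le2\Delta$, and never puts into $X$ a vertex with $d(u)\ge4\Delta$. Assume this from now on.

Marks are never removed, so a list always contains all unmarked out-neighbors of its owner. A vertex that remains unlisted has $d(u)>2\Delta$ at the start of the phase, and hence $d(u)>\Delta$ throughout it. For such a vertex, $\tilde O(r/\Delta)$ trials find an answer with high probability.

*Running time.* Over all phases, step 1 makes $\tilde O(r^{2/5}\cdot r\cdot r^{2/5})=\tilde O(r^{9/5})$ adjacency tests.

The sets $X$ of different phases are disjoint. Together they form at most $r/s+O(r^{2/5})=O(r/s)$ groups. Each group is paired with $O(r/s)$ groups of unmarked vertices. So there are $O(r^2/s^2)=O(r^{9/5})$ detection calls.

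Every call that reports an edge contributes at least one new entry to some list. The lists have at most $4\Delta r$ entries in total. So step 3 makes $O(\Delta rs^2)=O(r^{9/5})$ adjacency tests.

Finally, the $O(r)$ calls to $\mathrm{Next}$ use $O(\Delta r)$ pointer moves and $\tilde O(r^2/\Delta)$ adjacency tests. Both are within the bound. If a sampling estimate fails and the time bound is exceeded, we abort. ∎

Since depth-first search takes one pass, this proves Theorem 1.2.

**Theorem 5.2.** *Let $0<\varepsilon\le1$.*

*(a) If Threshold Pair can be solved in time $N^{2-\varepsilon}D^{O(1)}$, then all Schulze winners and a Schulze ranking can be computed in time $\tilde O(m^{2-\varepsilon/10})\,n^{O(1)}$.*

*(b) If Threshold Pair with $D\le40c\log N$ can be solved in time $O(N^{2-\varepsilon})$, then they can be computed for $n\le c\log m$ in time $\tilde O(m^{2-\varepsilon/10})$.*

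*The same bounds hold for Split Cycle and Minimax.*

*Proof.* Consider a pass on $G_\theta[C]$ or its reverse, and let $r=|C|$. An adjacency test takes time $O(n)$. By (1), a detection call is a Threshold Pair instance with $D=2n$. Repeating points if necessary, we give it exactly $N=2\lceil r^{1/10}\rceil$ points.

In case (a), Lemma 5.1 performs the pass in time $\tilde O(r^{2-\varepsilon/10})\,n^{O(1)}$.

In case (b), suppose first that $r\ge\sqrt m$. Then $\log N\ge(\log m)/20$, so $D\le40c\log N$ and the same argument applies. If $r<\sqrt m$, we build $G_\theta[C]$ explicitly in time $O(r^2n)$. These small sets cost $O(m^{3/2}n)$ per round in total.

The sets in a round are disjoint, so the sum of $r^{2-\varepsilon/10}$ over them is at most $m^{2-\varepsilon/10}$. Propositions 3.1 and 3.2 give the result. ∎

## 6 Logarithmically Many Voters

It remains to solve Threshold Pair. We reduce it to Hamming Closest Pair.

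Suppose first that the coordinates lie in $\{1,\dots,b\}$. Encode $p_k$ by the indicator vector of $\{p_k\}$. Encode $q_k$ by the indicator vector of $\{j:j<q_k\}$. The inner product of the resulting vectors in $\{0,1\}^{bD}$ is $\operatorname{sc}(p,q)$.

Now append $bD$ zeros to the vector of $p$, and append to the vector of $q$ its complement. The new vectors have $D$ and $bD$ ones respectively, so their Hamming distance is

$$D+bD-2\operatorname{sc}(p,q).\tag{2}$$

Thus an instance with coordinates in $\{1,\dots,b\}$ is an instance of Hamming Closest Pair in dimension $2bD$.

**Lemma 6.1.** *Let $c\ge1$, $b\ge4$ and $0<\varepsilon\le1/4$ be constants. Suppose that Hamming Closest Pair on $x$ points in dimension at most $4bc\log x$ can be solved in time $O(x^{2-\varepsilon})$. Then Threshold Pair with $D\le c\log N$ can be solved in time*

$$\tilde O\Big(N^{2-\varepsilon+2c/b^{1-\varepsilon}}+N^{7/4+2c/\sqrt b}\Big).$$

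*Proof.* Apply Lemma 4.1. By properties 1 and 2, the answer is yes exactly when it is yes for the labels of some piece.

For a piece with $x\ge\sqrt N$ points, use (2). The dimension is $2bD\le4bc\log x$, so the assumed algorithm applies. For a smaller piece, test all pairs, in time $\tilde O(x^2)\le\tilde O(x^{3/2}N^{1/4})$.

For $0<y\le1/2$, we have $1-y\ge4^{-y}$, and therefore

$$\sum_{\ell\ge0}\binom{\ell+D-1}{\ell}y^\ell=(1-y)^{-D}\le N^{2cy}.$$

By property 3, for $a\in\{2-\varepsilon,\,3/2\}$ the sum of $x^a$ over all pieces is at most

$$\sum_{\ell\ge0} b^\ell\binom{\ell+D-1}{\ell}\Big(\frac{2N}{b^\ell}\Big)^a=O\big(N^{a+2c/b^{a-1}}\big).$$

These two values of $a$ give the two terms in the statement. The time to build the pieces is dominated by the second term. ∎

**Corollary 6.2.** *For every sufficiently large constant $c$, Threshold Pair with $D\le c\log N$ can be solved in randomized time $O(N^{2-1/c^3})$.*

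*Proof.* Take $b=\lceil c^4\rceil$ and $\varepsilon=c^{-11/4}$. Theorem 2.1, in dimension $4bc\log x$, saves $\Omega(c^{-5/2}\log^{-3/2}c)$ in the exponent. For large $c$ this is at least $\varepsilon$, so Lemma 6.1 applies. Its two exponents are $2-c^{-11/4}+O(c^{-3})$ and $7/4+O(1/c)$. Both are smaller than $2-c^{-3}$ for large $c$. ∎

*Proof of Theorem 1.1(b).* Combine Corollary 6.2 with Theorem 5.2(b), increasing $c$ to a large enough absolute constant if necessary. ∎

The equivalences need two more reductions.

**Lemma 6.3.** *If Hamming Closest Pair is subquadratic in logarithmic dimension, then so is Threshold Pair. The same holds in moderate dimension.*

*Proof.* In logarithmic dimension, we have one $\varepsilon\le1/4$ that works for all constants. For each $c$, take $b$ large enough in Lemma 6.1 to get time $O(N^{2-\varepsilon/2})$.

In moderate dimension, suppose that the running time is $O(N^{2-\varepsilon}D^a)$ with $a\ge1$. Cut each coordinate into at most $b=\lceil N^{\varepsilon/(2a)}\rceil$ consecutive slabs, each of size at most $\lceil N/b\rceil$. Test directly the $O(DN^2/b)$ pairs that share a slab in some coordinate.

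Then replace the coordinates by slab numbers. This increases no score, and it preserves the scores of all other pairs. By (2), the new instance takes time $O(N^{2-\varepsilon}(bD)^a)=O(N^{2-\varepsilon/2}D^a)$. ∎

**Lemma 6.4** (see [CW19]). *If Orthogonal Vectors is subquadratic in logarithmic dimension, then so is Hamming Closest Pair.*

*Proof.* Split the $D\le c\log N$ coordinates into blocks of constant size $g$. Guess the Hamming distance in every block, subject to a total of at most $t$. There are at most $(g+1)^{\lceil D/g\rceil}$ guesses. For large $g$, this is $O(N^{\varepsilon/2})$.

Encode a block of $p$ by the indicator vector of its pattern among all $2^g$ patterns. Encode a block of $q$ by the indicator vector of the patterns whose distance from it is not the guessed one. The encodings are orthogonal exactly when every guess is correct, and their dimension is $O(\log N)$. The total time is $O(N^{2-\varepsilon/2})$. ∎

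## 7 Lower Bounds

Both reductions in this section start from a Threshold Pair instance with $P,Q$ nonempty and $1\le t\le D$. They use the candidates $U=\{u_p:p\in P\}$ and $V=\{v_q:q\in Q\}$, and a set $E$ of extra candidates. All ballots are linear orders.

**Lemma 7.1.**

*(a) There is a profile of $2D$ ballots with $w(u_p,v_q)=4\operatorname{sc}(p,q)-2D$. In it, margins inside $U$ and inside $V$ are at most $2D$, and all margins involving $E$ are zero.*

*(b) For disjoint candidate sets $X,Y$, two more ballots increase $w(x,y)$ by 2 for all $x\in X$ and $y\in Y$. They leave the margins of all other unordered pairs unchanged.*

*Proof.* (a) For each coordinate $k$, order $U\cup V$ by increasing $k$-th coordinate. One ballot lists this order followed by $E$. A second lists $E$ in reverse, followed by the same order of $U\cup V$.

(b) This is McGarvey's construction [McG53] applied to sets. Let $R$ contain the remaining candidates, and fix an order inside each of $X$, $Y$ and $R$. Use the ballots $X\succ Y\succ R$ and $R^{\mathrm{rev}}\succ X^{\mathrm{rev}}\succ Y^{\mathrm{rev}}$. ∎

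The first reduction is the construction of [SVX21], extended to arbitrary thresholds and dimensions.

**Theorem 7.2.** *In time $O(ND\log N)$, one can build a profile with $N+2$ candidates and at most $30D$ voters that has the following property. If the Threshold Pair answer is yes, then all Schulze winners lie in $U$. If it is no, then no winner lies in $U$, and a designated candidate $z\notin U$ is a winner.*

*Proof.* Let $E=\{z,z'\}$ and $K=4t+2D$, so $6\le K\le6D$. Start from Lemma 7.1(a), and apply part (b) repeatedly to obtain

$$w(u_p,v_q)=4\operatorname{sc}(p,q)+2D,$$
$$w(z,z')=w(z',v)=w(v,z)=K,\qquad w(z,u)=K-2,\qquad w(z',u)=0$$

for all $u\in U$ and $v\in V$. This takes $6D+4K-2\le30D$ ballots. Every edge entering $U$ from outside has margin at most $K-2$. The set $V\cup E$ is strongly connected in $G_K$.

Suppose that $\operatorname{sc}(p,q)\ge t$. Then $w(u_p,v_q)\ge K$. So every $x\notin U$ has $B(u_p,x)\ge K>B(x,u_p)$, and $x$ is not a winner.

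Suppose that there is no such pair. Then every edge leaving $U$ has margin at most $K-4$. So every $u\in U$ has $B(z,u)\ge K-2>B(u,z)$, and $u$ is not a winner. For every other $x\neq z$, we have $B(z,x)\ge K\ge B(x,z)$, because no edge entering $z$ has margin above $K$. Hence $z$ is a winner. ∎

*Proof of Theorem 1.3.* By Theorem 7.2, testing a winner and finding a winner are each at least as hard as Threshold Pair. A list of all winners, or a Schulze ranking, yields a winner. By Theorem 5.2, a subquadratic algorithm for Threshold Pair gives one for all four problems. So all four are equivalent to Threshold Pair, in both senses.

Threshold Pair reduces to Hamming Closest Pair by Lemma 6.3. For the converse, map 0/1 points $x$ and $y$ to $(x,-x)$ and $(y+\mathbf 1,\mathbf 1-y)$. Their score is $2D$ minus the Hamming distance of $x$ and $y$. This proves (a).

For (b), note that $\langle x,y\rangle=0$ exactly when $\operatorname{sc}(x,2\cdot\mathbf 1-y)=D$. So Orthogonal Vectors reduces to Dominating Pairs, which is a special case of Threshold Pair. Lemmas 6.3 and 6.4 close the cycle. ∎

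We turn to general rules. A voting rule assigns a nonempty set of winners to every profile.

- It is *Condorcet consistent* if a candidate with positive margin over all others is the only winner.
- It satisfies *positive involvement* if a winner remains a winner when we add a ballot that ranks it alone in first place.

Call a rule *admissible* if it has both properties, or if it selects only immune candidates.

**Lemma 7.3.** *If $w(y,x)\ge\lambda(y)+2$, then no admissible rule selects $x$.*

*Proof.* Every path from $x$ to $y$ ends with an edge of margin at most $\lambda(y)$. Hence $B(x,y)<w(y,x)$, and $x$ is not immune.

Now suppose that $x$ wins under a rule with the two properties. Add $\lambda(y)+1$ ballots that rank $x$ first and $y$ second. By positive involvement, $x$ still wins. But $y$ now has positive margin over every other candidate, including $x$. This contradicts Condorcet consistency. ∎

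**Theorem 7.4.** *In time $O(ND\log N)$, one can build a profile with $N+1$ candidates, including a designated candidate $z$, and $O(D)$ voters. It has the following property for every admissible rule. If every $q\in Q$ has some $p\in P$ with $\operatorname{sc}(p,q)\ge t$, then $z$ is the only winner. Otherwise $z$ is not a winner.*

*Proof.* Let $E=\{z\}$ and $K=8t+4D$. Take two copies of the profile from Lemma 7.1(a), and use part (b) to obtain

$$w(u_p,v_q)=8\operatorname{sc}(p,q)+4D,\qquad w(v,z)=K-6,\qquad w(z,u)=K-4$$

for all $u\in U$ and $v\in V$. Margins inside $U$ and inside $V$ are at most $4D\le K-8$. Hence $\lambda(z)=K-6$ and $\lambda(u)=K-4$ for every $u\in U$. Since $w(z,u)=\lambda(z)+2$, Lemma 7.3 excludes all of $U$.

Suppose that every $q$ has some $p$ with $\operatorname{sc}(p,q)\ge t$. For this $p$, we have $w(u_p,v_q)\ge K\ge\lambda(u_p)+2$. So all of $V$ is excluded too, and only $z$ can win.

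Otherwise some $q$ has no such $p$. Then $\lambda(v_q)\le K-8$, so $w(v_q,z)\ge\lambda(v_q)+2$, and $z$ is excluded. ∎

*Proof of Theorem 1.4.* Map a Hitting Set instance to the pairs $(x,\,2\cdot\mathbf 1-y)$ as above, with $t=D$. By Theorem 7.4, any one winner of an admissible rule reveals the answer. ∎

## 8 Conclusions

With few voters, the Schulze method can be evaluated in less time than it takes to write down the majority graph. Its subquadratic complexity is that of detecting one large margin, even though its definition involves arbitrarily long paths. Theorem 1.2 gives the same conclusion for strong connectivity in any implicit graph with fast edge detection.

The case $n=\Theta(m)$ remains the main open problem. Theorem 7.4 applies there too. An $O(m^{2.5-\varepsilon})$-time algorithm for any admissible rule would decide, within the same bound, whether every point of one set is dominated by a point of another, for $m$ points in dimension $m$.

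Three smaller questions also remain. Can Lemma 5.1 be made deterministic? Is the Schulze method equivalent to Orthogonal Vectors in moderate dimension as well? Does Ranked Pairs have a subquadratic algorithm for $c\log m$ voters?
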